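\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}{Question}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\cc{\mathbf{c}}
\def\II{\mathcal{I}}
\def\PP{\mathcal{P}}
\def\RR{\mathcal{R}}
\def\Sym{\mathrm{Sym}}
\def\lcm{\mathrm{lcm}}

\begin{document}

\title{Min-wise independent groups with an invariant partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation group on a linearly ordered set is $k$-min-wise independent if, in each subset of at most $k$ points, all points are equally likely to have the least image under a random group element. Every $k$-transitive group has this property, and Cameron and Spiga classified the groups which have it for all linear orders. We show that, when the order may be chosen, the property forces no transitivity at all. For every $k$ there are $k$-min-wise independent groups which are imprimitive, with a chain of invariant partitions of any prescribed length, and there are others which are intransitive. More precisely, for fixed $k$, a fixed permutation group $K$, and large $c$, we prove that $S_c\wr K$ is $k$-min-wise independent for some order if and only if an obvious divisibility condition holds.
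\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a finite set with a linear order $<$, and let $k$ be a positive integer. A nonempty set $G$ of permutations of $\Omega$ is \emph{$k$-min-wise independent} with respect to $<$ if
\[
\big|\{g\in G \mid x^g=\min X^g\}\big|=\frac{|G|}{|X|}\qquad\text{whenever $x\in X\subseteq\Omega$ and $|X|\le k$.}
\]
The term \emph{$k$-restricted min-wise independent} is also used. These sets were introduced by Broder, Charikar, Frieze and Mitzenmacher \cite{BCFM}, in connection with estimating the similarity of documents. We are concerned with the case where $G$ is a group, which was studied by Franchi and Vsemirnov \cite{FV}, Vsemirnov \cite{V} and Bargachev \cite{B}.

A $k$-transitive group is $k$-min-wise independent with respect to every linear order. However, for $k\ge6$, the only finite $k$-transitive groups are alternating or symmetric. In 2007, Cameron and Spiga \cite{CS} used the classification of finite simple groups to determine, for $k\ge3$, all groups which are $k$-min-wise independent with respect to every order. Their theorem does not address the original setting, in which there is just one order. The basic problem there is the following.

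\begin{center}
\emph{Is $k$ bounded for $k$-min-wise independent groups of large degree\\ which do not contain the alternating group?}
\end{center}

The corresponding bounds do hold for designs. For instance, Cameron and Praeger \cite{CP93} proved that a nontrivial $t$-design with a block-transitive, point-imprimitive group has $t\le3$. We show that min-wise independence behaves quite differently: $k$ is unbounded, even for imprimitive groups and for intransitive groups (Theorem~\ref{thm:ex}). To our knowledge these are the first examples, other than alternating and symmetric groups, with arbitrarily large $k$. We also decide exactly which wreath products with large classes give examples (Theorem~\ref{thm:main}). Our groups have large order, and the method does not apply to primitive groups.

\begin{question}
Is $k$ bounded for primitive $k$-min-wise independent groups of large degree which do not contain the alternating group?
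\end{question}

\begin{question}
For each $k$, are there infinitely many $k$-min-wise independent groups whose order is bounded by a polynomial in their degree?
\end{question}

\subsection{Statements of the main results}

Let $\Omega$ be the disjoint union of $d$ \emph{classes} $C_1,\dots,C_d$, each of size $c$. For $K\le S_d$, not necessarily transitive, $S_c\wr K$ denotes the group of all permutations of $\Omega$ which permute the classes according to an element of $K$.

\begin{theorem}\label{thm:ex}
Let $k,d\ge2$ and $K\le S_d$. If $c$ is a sufficiently large multiple of $\lcm(1,\dots,k)$, then $S_c\wr K$ is $k$-min-wise independent with respect to some linear order. In particular, for all $k,s\ge2$ there are infinitely many $k$-min-wise independent groups of each of the following kinds:
\begin{enumerate}[{\rm(a)}]
\item transitive groups preserving a chain of $s-1$ nontrivial partitions;
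\item intransitive groups with exactly $s$ orbits.
\end{enumerate}
\end{theorem}

This is a consequence of the next result, in which $G_{X,x}$ denotes the stabiliser of $x$ in the setwise stabiliser of $X$.

\begin{theorem}\label{thm:main}
Given $k,d\ge2$, there is an integer $c_0$ with the following property. Let $c\ge c_0$, $K\le S_d$ and $G=S_c\wr K$. Then $G$ is $k$-min-wise independent with respect to some linear order on $\Omega$ if and only if
\begin{equation}\label{eq:div}
|X|\ \text{ divides }\ |G:G_{X,x}|\qquad\text{whenever $x\in X\subseteq\Omega$ and $|X|\le k$.}
\end{equation}
\end{theorem}

Condition \eqref{eq:div} is necessary for any group (Lemma~\ref{lem:orbit}). To prove that it is sufficient we need to control where the least points of subsets lie. The \emph{array} of a subset $X$ is $a=(|X\cap C_1|,\dots,|X\cap C_d|)\in\N^d$, where $\N=\{0,1,\dots\}$. Write $|a|=\sum_ia_i$, $\binom{x}{a}=\prod_i\binom{x_i}{a_i}$, $\one=(1,\dots,1)$ and $\cc=c\one$, and put
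\[
\II=\{(a,i)\mid a\in\N^d,\ |a|\le k,\ 1\le i\le d,\ a_i\ge1\}.
\]
For a linear order on $\Omega$ and $(a,i)\in\II$, let $N_{a,i}$ be the number of subsets with array $a$ whose least point lies in $C_i$. The average of $N_{a,i}$ over all linear orders is
\begin{equation}\label{eq:mu}
\mu_{a,i}=\frac{a_i}{|a|}\binom{\cc}{a}.
\end{equation}

\begin{theorem}\label{thm:table}
Given $k,d\ge2$, let $c$ be sufficiently large. Let $T_{a,i}$, for $(a,i)\in\II$, be integers such that $|T_{a,i}-\mu_{a,i}|\le1$, and $\sum_iT_{a,i}=\binom{\cc}{a}$ for each $a$ with $1\le|a|\le k$. Then there is a linear order on $\Omega$ for which $N_{a,i}=T_{a,i}$ for all $(a,i)\in\II$.
\end{theorem}

We set up notation in Section~\ref{sec:prelim}, and deduce Theorems~\ref{thm:ex} and~\ref{thm:main} from Theorem~\ref{thm:table} in Section~\ref{sec:proofs}. The order required for Theorem~\ref{thm:table} is constructed in Section~\ref{sec:con}. We have not tried to estimate $c_0$. Section~\ref{sec:small} contains two small explicit examples.

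\subsection{Commentary on min-wise independence}\label{sub:history}

Much of the literature concerns the size of a $k$-min-wise independent set. Norin showed that such a set of degree $n\ge k$ has at least $\binom{n-1}{\lfloor(k-1)/2\rfloor}$ elements; see \cite{MS}. Among groups, the effect of choosing the order was examined by Vsemirnov \cite{V} for small $k$ and groups acting on projective spaces. A stronger requirement is that all $k!$ relative orders of any $k$ points be equally likely. Sets with this property are called perfect sequence covering arrays, and Gentle and Wanless \cite{GW} found examples among permutation groups of small degree. We make no claim about this stronger property.

Our proof uses several known ideas. Counting inside each orbit separately follows the criterion of Cameron and Praeger \cite[Proposition 1.3]{CP93} for an orbit to be a design. Subsets were described by their class intersection numbers in \cite{CP93}, and the term `array' is from the work of Amarra, Devillers and Praeger \cite{ADP} on chains of partitions. We first reserve an adjustable part of the order, then solve the problem approximately, and finally remove the error. This is the pattern of the absorbing method, used for designs in \cite{K}. Identity \eqref{eq:prouhet} is the one underlying Prouhet's solution \cite{P} of the problem of equal sums of powers. The rapid alternation in Construction~\ref{con:B} is the familiar `chattering' device from control theory.

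\section{Orders, words and tables}\label{sec:prelim}

\subsection{Orbits on pointed sets}

A \emph{pointed $j$-set} is a pair $(X,x)$ with $x\in X\subseteq\Omega$ and $|X|=j$. We call it \emph{initial} if $x=\min X$.

\begin{lemma}\label{lem:orbit}
A group $G\le\Sym(\Omega)$ is $k$-min-wise independent if and only if, for each $j\le k$, every $G$-orbit $O$ of pointed $j$-sets has exactly $|O|/j$ initial members. In this case \eqref{eq:div} holds.
\end{lemma}

\begin{proof}
If $g$ is uniformly distributed in $G$, then $(X^g,x^g)$ is uniformly distributed in the orbit of $(X,x)$. This orbit has length $|G:G_{X,x}|$.
\end{proof}

\subsection{Words and tables}

A \emph{word} is a finite sequence of letters from $\{1,\dots,d\}$. Its \emph{content} is the vector in $\N^d$ recording how often each letter occurs. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. To \emph{read} the word $w=i_1\cdots i_r$ \emph{from} $y\in\R^d$ is to visit the points $y_0=y$ and $y_l=y_{l-1}+e_{i_l}$ in turn; we say that the letter $i_l$ is read at $y_{l-1}$. We write $\pi$ for the word $12\cdots d$.

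List the points of $\Omega$ from greatest to least and record their classes. This gives a word $w$ of content $\cc$, and every such word arises from some order. If a subset has a given least point, then its other points occur earlier in the list. So, when $w$ is read from $0$,
\begin{equation}\label{eq:N}
N_{a,i}=\sum_{y}\binom{y}{a-e_i},\qquad\text{summed over the points $y$ at which a letter $i$ is read.}
\end{equation}

A \emph{table} is a vector $u=(u_{a,i})\in\R^{\II}$, and its \emph{row sums} are the numbers $\sum_iu_{a,i}$. For any word $w$, let $N(w)$ be the table defined by \eqref{eq:N}. If $w$ has content $\cc$, then $N(w)$ and $\mu$ both have row sums $\binom{\cc}{a}$. Let $\Lambda_\R$ be the space of tables whose row sums are all zero, and let $\Lambda$ be the lattice of integer tables in $\Lambda_\R$.

\subsection{Forms}

A \emph{form} is a tuple $f=(f_1,\dots,f_d)$ of real polynomials in $x_1,\dots,x_d$ of degree at most $k-1$. There are unique coefficients $\hat f_{a,i}$, for $(a,i)\in\II$, such that $f_i=\sum_a\hat f_{a,i}\binom{x}{a-e_i}$. Thus $\langle u,f\rangle=\sum u_{a,i}\hat f_{a,i}$ is a nondegenerate pairing between tables and forms. For $w=i_1\cdots i_r$ read from $y$, put
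\[
f[w;y]=\sum_{l=1}^rf_{i_l}(y_{l-1}),\qquad f[w]=f[w;0].
\]
Then $\langle N(w),f\rangle=f[w]$, by \eqref{eq:N}.

The \emph{gradient} of a polynomial $g$ of degree at most $k$ is the form with components $g(x+e_i)-g(x)$. Pairing a table with the gradient of $\binom{x}{a}$ gives its row sum at $a$. Hence $\langle u,f\rangle=0$ whenever $u\in\Lambda_\R$ and $f$ is a gradient.

For $i\ne j$, the effect of interchanging two adjacent letters is measured by
\[
f_{ij}(x)=f[ij;x]-f[ji;x]=\sum_{|b|\le k-2}\big(\hat f_{b+e_i+e_j,\,j}-\hat f_{b+e_i+e_j,\,i}\big)\binom{x}{b}.
\]
These polynomials vanish when $f$ is a gradient. Let $\phi_{ij}(x)$ be the table with $\langle\phi_{ij}(x),f\rangle=f_{ij}(x)$ for all $f$.

\begin{lemma}\label{lem:gen}
The tables $\phi_{ij}(x)$, for $i\ne j$ and $x\in\Z^d$, lie in $\Lambda$ and generate it.
\end{lemma}

\begin{proof}
By the last display, the coefficient of $\binom{x}{b}$ in $\phi_{ij}(x)$ is the table with entry $1$ at $(b+e_i+e_j,j)$, entry $-1$ at $(b+e_i+e_j,i)$, and zeros elsewhere. These tables generate $\Lambda$. Each of them is an iterated finite difference of $\phi_{ij}$ at $0$, and so is an integer combination of values of $\phi_{ij}$.
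\end{proof}

\subsection{A family of norms}

Write $x\in\R^d$ as $x=s\one+\xi$, where $s=s(x)=x_d$ and $\xi=\xi(x)$ has last coordinate $0$. We regard $\xi$ as an element of $\R^{d-1}$. Note that $x$ is integral if and only if $s$ and $\xi$ are. For a polynomial $p(x)$ and a real number $h\ge1$, define
\[
p^{[h]}(t,\eta)=p(h^2t\one+h\eta)\qquad(t\in\R,\ \eta\in\R^{d-1}).
\]
For a polynomial $q$ in $(t,\eta)$, let $|q|$ be the largest absolute value of a coefficient. For a form $f$ and for $u\in\Lambda_\R$, put
\[
\|f\|_h=\max_{i\ne j}\big|f_{ij}^{[h]}\big|,\qquad \|u\|_h^*=\sup\{|\langle u,f\rangle| : \|f\|_h\le1\}.
\]
By Lemma~\ref{lem:gen}, $\|f\|_h=0$ exactly when $f$ annihilates $\Lambda_\R$. So $\|\cdot\|_h^*$ is a norm on $\Lambda_\R$. The coefficient of $t^m\eta^\alpha$ in $p^{[h]}$ is proportional to $h^{2m+|\alpha|}$, and therefore
\begin{equation}\label{eq:scale}
\|u\|_{h'}^*\le\|u\|_h^*\le(h'/h)^{2k}\,\|u\|_{h'}^*\qquad\text{for $1\le h\le h'$.}
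\end{equation}

\section{Proofs of Theorems \ref{thm:ex} and \ref{thm:main}}\label{sec:proofs}

In this section we assume Theorem~\ref{thm:table}. Say that a pointed set $(X,x)$ has \emph{type} $(a,i)$ if $X$ has array $a$ and $x\in C_i$. The pointed sets of type $(a,i)$ form a single orbit of $S_c^{\,d}$, of length
\begin{equation}\label{eq:length}
a_i\binom{\cc}{a}=|a|\,\mu_{a,i},
\end{equation}
and exactly $N_{a,i}$ of them are initial. The group $K$ acts on $\II$, and the orbits of $S_c\wr K$ on pointed sets of size at most $k$ correspond to the $K$-orbits on $\II$. By Lemma~\ref{lem:orbit}, $S_c\wr K$ is $k$-min-wise independent if and only if
\begin{equation}\label{eq:crit}
\sum_{(a,i)\in O}N_{a,i}=\sum_{(a,i)\in O}\mu_{a,i}\qquad\text{for every $K$-orbit $O$ on $\II$.}
\end{equation}
Also, \eqref{eq:div} says precisely that the right hand sides in \eqref{eq:crit} are integers.

\begin{proof}[Proof of Theorem \ref{thm:main}]
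Necessity is part of Lemma~\ref{lem:orbit}. Suppose that \eqref{eq:div} holds. Form a bipartite multigraph whose vertices are the arrays $a$ with $1\le|a|\le k$ and the $K$-orbits on $\II$. For each $(a,i)\in\II$, join $a$ to the orbit of $(a,i)$ by an edge of weight $\mu_{a,i}$. The total weight at each vertex is then an integer.

If some weight is not an integer, then the edges of non-integer weight contain a cycle, since no vertex meets exactly one of them. The cycle has even length. Increase and decrease its weights alternately by the same amount, stopping as soon as one of them becomes an integer. Repeating this step, we reach integer weights $T_{a,i}$ with the original vertex totals and with $|T_{a,i}-\mu_{a,i}|\le1$. By Theorem~\ref{thm:table}, some order has $N_{a,i}=T_{a,i}$ for all $(a,i)$. This order satisfies \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
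Since $a_i\binom{c}{a_i}=c\binom{c-1}{a_i-1}$, the length \eqref{eq:length} is divisible by $c$. So \eqref{eq:div} holds when $\lcm(1,\dots,k)$ divides $c$, and Theorem~\ref{thm:main} applies. For (a), take $K$ to be the iterated wreath product of $s-1$ copies of $S_2$, with $d=2^{s-1}$. For (b), take $d=s$ and $K=1$.
\end{proof}

\section{Construction of the order}\label{sec:con}

We now prove Theorem~\ref{thm:table}. Throughout this section, constants (including those implied by the $O$-notation) depend only on $k$ and $d$, and $c$ is large. The required word will be obtained from a concatenation $AB$. The word $A$ is short and can be adjusted in many ways. The word $B$ is chosen afterwards, so that $N(AB)$ is close enough to $T$ for these adjustments to remove the difference.

\subsection{Rectangles}

For an integer $h\ge1$, $i\ne j$ and $y\in\Z^d$, put
\[
R_{ij}^h(y)=\sum_{0\le p,q<h}\phi_{ij}(y+pe_i+qe_j)\in\Lambda.
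\]
Suppose that a word contains a factor $j^hi^h$ which is read from $y$. Replacing it by $i^hj^h$ takes $h^2$ interchanges of adjacent letters, and adds $R_{ij}^h(y)$ to the table of the word. Let $\RR_h$ be the family
\[
R_{ij}^h(mh^2\one+h\alpha),\qquad i\ne j,\quad m\in\{0,\dots,k\},\quad\alpha\in\{0,\dots,k\}^{d-1}.
\]
Its size does not depend on $h$, and it is closed under negation because $R^h_{ji}=-R^h_{ij}$.

\begin{lemma}\label{lem:rect}
There is a constant $\kappa\geq1$ such that, for every integer $h\ge1$ and every form $f$,
\[
\kappa^{-1}h^2\|f\|_h\le\max_{R\in\RR_h}\langle R,f\rangle\le\kappa h^2\|f\|_h.
\]
Consequently $\|R\|_h^*\le\kappa h^2$ for $R\in\RR_h$, and the convex hull of $\RR_h$ contains every $u\in\Lambda_\R$ with $\|u\|_h^*\le h^2/\kappa$.
\end{lemma}

\begin{proof}
Fix $i\ne j$. For $0\le p,q<h$, the vector $z=pe_i+qe_j$ has scaled coordinates $(s(z)/h^2,\xi(z)/h)$ in $[-1,1]^d$. Let $J$ be the average of the translations by these $h^2$ scaled vectors, acting on polynomials in $(t,\eta)$ of degree at most $k$. Then $J$ is bounded independently of $h$. The operator $I-J$ lowers degrees, so $J^{-1}=\sum_{l=0}^k(I-J)^l$ is also bounded. Now
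\[
\langle R_{ij}^h(mh^2\one+h\alpha),f\rangle=h^2\,\big(Jf_{ij}^{[h]}\big)(m,\alpha).
\]
The largest absolute value on the grid $\{0,\dots,k\}^d$ is a norm on polynomials of degree at most $k$, so it is equivalent to $|\cdot|$. This gives both inequalities. The assertion about the convex hull follows from the first inequality and the separating hyperplane theorem in $\Lambda_\R$.
\end{proof}

\begin{lemma}\label{lem:digits}
There is an integer constant $\kappa'$ with the following property. Let $H$ be a power of $2$, let $\nu\ge1$, and let $u\in\Lambda$ satisfy $\|u\|_H^*\le\nu H^2$. Then
\[
u=\sum_{h\in\{1,2,4,\dots,H\}}\ \sum_{R\in\RR_h}z_RR,\qquad\text{with integers $0\le z_R\le\kappa'\nu$.}
\]
\end{lemma}

\begin{proof}
Put $\kappa_1=\kappa|\RR_1|$ and $\kappa_2=4^{k+1}\kappa_1$. Suppose that $u_h\in\Lambda$ satisfies $\|u_h\|_h^*\le\kappa_2\nu h^2$, as $u_H=u$ does. By Lemma~\ref{lem:rect}, $u_h$ is a real combination of $\RR_h$ with coefficients in $[0,\kappa\kappa_2\nu]$. Subtract the combination formed with the integer parts of these coefficients. The remainder $u'$ lies in $\Lambda$, and $\|u'\|_h^*\le\kappa_1h^2$. If $h>1$, then \eqref{eq:scale} gives $\|u'\|_{h/2}^*\le\kappa_2(h/2)^2$, and we continue with $u_{h/2}=u'$.

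The final remainder satisfies $\|u'\|_1^*\le\kappa_1$, so it belongs to a finite subset of $\Lambda$ depending only on $k$ and $d$. By Newton interpolation in the coordinates $(s,\xi)$, each $\phi_{ij}(x)$ with $x\in\Z^d$ is an integer combination of $\RR_1$. Hence $\RR_1$ generates $\Lambda$, by Lemma~\ref{lem:gen}. As $\RR_1$ is closed under negation, the final remainder is a combination of $\RR_1$ with bounded nonnegative integer coefficients.
\end{proof}

\subsection{The adjustable word}

Lemma~\ref{lem:digits} calls for many rectangles in the same place, which a single word cannot provide. We simulate each of them by rectangles elsewhere. Let $l_1,\dots,l_k$ be integers, and write $l_S=\sum_{r\in S}l_r$. Applying $k$ difference operators to a polynomial of degree less than $k$ gives zero. Hence
\begin{equation}\label{eq:prouhet}
R_{ij}^h(y)=\sum_{\varnothing\ne S\subseteq\{1,\dots,k\}}(-1)^{|S|-1}R_{ij}^h(y+l_S\one).
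\end{equation}

For a letter $i$, let $\bar\imath$ be the word obtained by deleting $i$ from $\pi$. For $W=i_1\cdots i_r$, put $W^*=\bar\imath_r\cdots\bar\imath_1$. Then $WW^*$ has content $r\one$. So if $WW^*$ is read from $\sigma\one$, it ends at $(\sigma+r)\one$, and we say that it \emph{occupies} the interval $[\sigma,\sigma+r]$.

Fix the parameters
\[
\gamma=\frac1{20k},\qquad\nu=\lceil c^{0.42}\rceil,\qquad Z=\lfloor c^{0.93}\rfloor,\qquad L=\lceil c^{1-\gamma}\rceil,
\]
and let $H$ be the power of $2$ with $c^{1/2-\gamma}\le H<2c^{1/2-\gamma}$. Note that $\gamma\le1/40$.

\begin{construction}\label{con:A}
For each $h\in\{1,2,4,\dots,H\}$ and each $R=R_{ij}^h(mh^2\one+h\alpha)$ in $\RR_h$, we make $\kappa'\nu$ \emph{switches for $R$}. To make one switch, take a word $P$ of content $h\alpha$ and integers $l_1,\dots,l_k\in[1,Z]$. For each nonempty $S\subseteq\{1,\dots,k\}$, put
\[
W_S=\begin{cases}P\,j^hi^h&\text{if $|S|$ is odd,}\\ P\,i^hj^h&\text{if $|S|$ is even,}\end{cases}
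\]
and arrange for $W_SW_S^*$ to be read from $(mh^2+l_S)\one$. The integers $l_r$ are chosen so that all occupied intervals, over all switches, are pairwise disjoint and lie in $[0,L]$. Let $A$ be the word of content $L\one$ which consists of the words $W_SW_S^*$ in these positions, with the gaps filled by copies of $\pi$.
\end{construction}

We check that the $l_r$ can be chosen. There are $O(\nu\log c)$ intervals in all, each of length $O(H)$. Treat the switches one at a time, and choose $l_1,\dots,l_k$ independently and uniformly from $\{1,\dots,Z\}$. Each $l_S$, and each difference $l_S-l_{S'}$ with $S\ne S'$, takes any given value with probability at most $1/Z$. So an overlap occurs with probability $O(\nu H\log c/Z)$, which is less than $1$. Every interval ends before $kH^2+kZ+O(H)$, which is less than $L$. We also note that
\begin{equation}\label{eq:total}
\text{the total length of all the words $W_S$ is $O(\nu H)=O(c^{0.92})$.}
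\end{equation}

\begin{lemma}\label{lem:absorb}
Let $u\in\Lambda$ satisfy $\|u\|_H^*\le\nu H^2$. Then there is a word $A'$ of content $L\one$ such that $N(A')=N(A)+u$.
\end{lemma}

\begin{proof}
To \emph{operate} a switch for $R$, interchange the last two blocks of length $h$ in each of its words $W_S$, and leave $W_S^*$ unchanged. By \eqref{eq:prouhet}, this adds $R$ to the table of the word. Different switches alter disjoint factors and preserve their contents, so their effects add. Write $u$ as in Lemma~\ref{lem:digits}, and operate $z_R$ of the switches for each $R$.
\end{proof}

\subsection{Reduced forms}

To estimate $\|u\|^*_{\sqrt c}$, we choose a convenient representative of each form modulo gradients. For a form $f$, put
\[
V(x)=f[\pi;x],\qquad v=c^{-1/2}\,V^{[\sqrt c]}.
\]

\begin{lemma}\label{lem:gauge}
There is a constant $\kappa''$ such that each form with $\|\cdot\|_{\sqrt c}\le1$ differs by a gradient from a form $f$ satisfying
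\begin{equation}\label{eq:reduced}
\|f\|_{\sqrt c}\le1,\qquad V(s\one)=0\ \text{ for all $s$},\qquad\big|f_i^{[\sqrt c]}\big|\le\kappa''\sqrt c\ \text{ for all $i$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f'$ be the given form. For $x=s\one+\xi$ with $s\in\N$ and $\xi\in\N^{d-1}$, consider the word
\[
w_x=\pi^s\,1^{\xi_1}2^{\xi_2}\cdots(d-1)^{\xi_{d-1}},
\]
which has content $x$. The function $g(x)=f'[w_x]$ is a sum of polynomials of degree at most $k-1$ over ranges given by the coordinates $s,\xi_1,\dots,\xi_{d-1}$. So it is a polynomial of degree at most $k$. Let $f$ be $f'$ minus the gradient of $g$. The first two conditions in \eqref{eq:reduced} then hold.

Let $x$ be an integer point with $0\le s\le c$ and $1\le\xi_l\le\sqrt c$ for all $l<d$. Then $f_i(x)=f'[w_xi]-f'[w_{x+e_i}]$. These two words have the common prefix $\pi^s$. After this prefix, the second is obtained from the first by moving at most $d$ letters, which takes $O(\sqrt c)$ interchanges of adjacent letters. Each interchange occurs within distance $O(\sqrt c)$ of $s\one$, where every $f'_{jl}$ is $O(1)$. Hence $f_i(x)=O(\sqrt c)$.

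In scaled coordinates, these points $x$ include a product grid in $[0,1]^d$ with $k+1$ values in each coordinate, separated by at least $1/(2k+2)$. Lagrange interpolation on this grid gives the third condition.
\end{proof}

Call a form \emph{reduced} if it satisfies \eqref{eq:reduced}. By Lemma~\ref{lem:gauge},
\begin{equation}\label{eq:test}
\|u\|_{\sqrt c}^*=\sup\{|\langle u,f\rangle| : f\text{ is reduced}\}\qquad\text{for $u\in\Lambda_\R$.}
\end{equation}
Let $\PP$ be the space of polynomials in $(t,\eta)$ of degree at most $k-1$ which vanish when $\eta=0$. If $f$ is reduced, then $v\in\PP$ and $|v|=O(1)$. Moreover, suppose that $|s(x)|\le2c$, and put $\rho=(1+|\xi(x)|/\sqrt c)^k$, where $|\xi|$ is the sum of the absolute values of the coordinates. The third condition in \eqref{eq:reduced} gives, for $|\tau|\le c$,
\begin{equation}\label{eq:lip}
f_i(x)=O(\rho\sqrt c),\qquad f_i(x\pm e_j)-f_i(x)=O(\rho),\qquad f_i(x+\tau\one)-f_i(x)=O(\rho|\tau|/\sqrt c).
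\end{equation}

The next two lemmas show that $\langle\mu,f\rangle$ and $f[A]$ depend, up to a small error, only on $v$. Define a linear functional on $\PP$ by
\[
\mathsf M(q)=\int_0^1\E\,q\big(t,\sqrt{t(1-t)}\,\Gamma\big)\,dt,
\]
where $\Gamma=(\Gamma_1-\Gamma_d,\dots,\Gamma_{d-1}-\Gamma_d)$ and the $\Gamma_i$ are independent standard normal variables.

\begin{lemma}\label{lem:mean}
There are linear functionals $\mathsf M_c$ on $\PP$, with $\mathsf M_c\to\mathsf M$ as $c\to\infty$, such that $\langle\mu,f\rangle=c^{3/2}\mathsf M_c(v)+O(c)$ for every reduced form $f$.
\end{lemma}

\begin{proof}
For $0\le t\le1$, let $Y_t\in\N^d$ have independent coordinates, each binomial with $c$ trials and success probability $t$. Let $Y_t^{(i)}$ be obtained by discarding the last trial in coordinate $i$, so that $Y_t^{(i)}\in\{Y_t,Y_t-e_i\}$. Then
\[
c\int_0^1\E\binom{Y_t^{(i)}}{a-e_i}\,dt=c\binom{\cc-e_i}{a-e_i}\int_0^1t^{|a|-1}\,dt=\mu_{a,i}.
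\]
Hence $\langle\mu,f\rangle=c\int_0^1\sum_i\E f_i(Y_t^{(i)})\,dt$. Every moment of $\xi(Y_t)/\sqrt c$ is bounded uniformly in $c$ and $t$. So \eqref{eq:lip} gives $\sum_i\E f_i(Y_t^{(i)})=\E V(Y_t)+O(1)$. The required formula therefore holds with
\[
\mathsf M_c(q)=\int_0^1\E\,q\big(s(Y_t)/c,\ \xi(Y_t)/\sqrt c\big)\,dt.
\]
Finally $\mathsf M_c\to\mathsf M$, by the central limit theorem and the uniform bounds on the moments.
\end{proof}

\begin{lemma}\label{lem:A}
There are linear functionals $\mathsf A_c$ on $\PP$, with $\mathsf A_c\to0$ as $c\to\infty$, such that $f[A]=c^{3/2}\mathsf A_c(v)+O(c)$ for every reduced form $f$.
\end{lemma}

\begin{proof}
The copies of $\pi$ which fill the gaps in $A$ contribute $0$, since $V(s\one)=0$. Consider one of the words $W_S=i_1\cdots i_r$, and let $y_0,\dots,y_r$ be the points visited when it is read. We have $r=O(\sqrt c)$ and $|\xi(y_l)|=O(\sqrt c)$. The factor $\bar\imath_l$ of $W_S^*$ is read from $y_l+(r-l)\one$. By \eqref{eq:lip}, the letter $i_l$ and this factor together contribute
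\[
\sum_{j=1}^df_j(y_{l-1})+O(1)=V(y_{l-1})+O(1).
\]
Thus $f[A]=\sum_yV(y)+O(c^{0.92})$, where by \eqref{eq:total} the sum is over $O(c^{0.92})$ points $y$. Put $\mathsf A_c(q)=c^{-1}\sum_yq(s(y)/c,\xi(y)/\sqrt c)$. The arguments of $q$ here are bounded, so $\mathsf A_c\to0$.
\end{proof}

\subsection{The remaining word}

For a step function $\eta:[0,1]\to\R^{d-1}$, define a linear functional on $\PP$ by $\mathsf I_\eta(q)=\int_0^1q(t,\eta(t))\,dt$.

\begin{lemma}\label{lem:interior}
There are step functions $\eta_1,\dots,\eta_n$ such that $\mathsf M$ is an interior point of the convex hull of $\mathsf I_{\eta_1},\dots,\mathsf I_{\eta_n}$ in the dual space of $\PP$.
\end{lemma}

\begin{proof}
An interior point of the convex hull of a set is interior to the convex hull of a finite subset. So, by the separating hyperplane theorem, it suffices to show that for each nonzero $q\in\PP$ there is a step function $\eta$ with $\mathsf I_\eta(q)>\mathsf M(q)$.

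Put $\bar q(t)=\E\,q(t,\sqrt{t(1-t)}\,\Gamma)$, a continuous function of $t$. As $q\ne0$ and $q(t,0)=0$, there is $t_0\in(0,1)$ such that $q(t_0,\cdot)$ is not constant. The vector $\Gamma$ has positive density everywhere, so $q(t_0,\zeta_0)>\bar q(t_0)$ for some $\zeta_0\in\R^{d-1}$. Hence $q(t,\zeta_0)\ge\bar q(t)+\beta$ throughout some interval $U$ of positive length $|U|$, with $\beta>0$.

For every $t\in[0,1]$ there is a point $\zeta$ with $q(t,\zeta)\ge\bar q(t)$. By continuity and compactness, there is a step function $\eta$ such that $q(t,\eta(t))\ge\bar q(t)-\beta|U|/2$ for all $t$. Redefine $\eta$ to equal $\zeta_0$ on $U$. Then $\mathsf I_\eta(q)\ge\mathsf M(q)+\beta|U|/2$.
\end{proof}

Fix such step functions, depending only on $k$ and $d$, and put $\mathsf I_{r,c}(q)=\int_{L/c}^1q(t,\eta_r(t))\,dt$. As $c\to\infty$, we have $\mathsf I_{r,c}\to\mathsf I_{\eta_r}$ and $\mathsf M_c-\mathsf A_c\to\mathsf M$. So by Lemma~\ref{lem:interior}, for large $c$ there are $\lambda_1,\dots,\lambda_n\ge0$, with sum $1$, such that
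\begin{equation}\label{eq:lambda}
\mathsf M_c-\mathsf A_c=\sum_{r=1}^n\lambda_r\mathsf I_{r,c}.
\end{equation}

\begin{construction}\label{con:B}
Divide $[L,c]$ into intervals with integer endpoints and with lengths between $c^{3/4}$ and $3c^{3/4}$. For one such interval $[\sigma,\sigma+\ell]$, choose nonnegative integers $\ell_1,\dots,\ell_n$ with sum $\ell$ and $|\ell_r-\lambda_r\ell|\le1$. For each $r$, choose $y_r\in\N^d$ such that $|y_r|=O(\sqrt c)$ and $\xi(y_r)$ is the coordinatewise integer part of $\sqrt c\,\eta_r(\sigma/c)$. Let $P_r$ be a word of content $y_r$, and put
\[
B_{\sigma,r}=\begin{cases}P_r\,\pi^{\ell_r-|y_r|}\,P_r^*&\text{if $\ell_r\ge|y_r|$,}\\ \pi^{\ell_r}&\text{otherwise.}\end{cases}
\]
This word has content $\ell_r\one$. Let $B$ be the concatenation of all the words $B_{\sigma,r}$, in increasing order of $\sigma$ and then of $r$. Then $B$ has content $(c-L)\one$.
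\end{construction}

\begin{lemma}\label{lem:B}
For every reduced form $f$, we have $f[B;L\one]=c^{3/2}(\mathsf M_c-\mathsf A_c)(v)+O(c^{5/4})$.
\end{lemma}

\begin{proof}
We claim that $B_{\sigma,r}$ contributes
\begin{equation}\label{eq:piece}
\lambda_r\ell\sqrt c\;v\big(\sigma/c,\eta_r(\sigma/c)\big)+O(c).
\end{equation}
If $\ell_r<|y_r|$, then the contribution is $0$ and $\lambda_r\ell=O(\sqrt c)$, so the claim holds. Otherwise, the $O(\sqrt c)$ letters of $P_r$ and $P_r^*$ contribute $O(c)$, by \eqref{eq:lip}. Each of the $\lambda_r\ell+O(\sqrt c)$ copies of $\pi$ is read from a point $x$ with
\[
s(x)=\sigma+O(c^{3/4}),\qquad\xi(x)=\sqrt c\,\eta_r(\sigma/c)+O(1).
\]
It therefore contributes $V(x)=\sqrt c\,v(\sigma/c,\eta_r(\sigma/c))+O(c^{1/4})$. As $\ell=O(c^{3/4})$, this proves the claim.

Now sum \eqref{eq:piece} over the $O(c^{1/4})$ pairs $(\sigma,r)$. For fixed $r$, the main terms add up to $\lambda_rc^{3/2}$ times a Riemann sum for $\mathsf I_{r,c}(v)$ of mesh $O(c^{-1/4})$. The integrand is bounded, and is uniformly Lipschitz between the $O(1)$ jumps of $\eta_r$. So the Riemann sum is in error by $O(c^{-1/4})$. The lemma follows from \eqref{eq:lambda}.
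\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:table}]
The word $AB$ has content $\cc$, so $u=T-N(AB)$ lies in $\Lambda$. The table $T-\mu$ lies in $\Lambda_\R$ and has bounded entries. Hence $\|T-\mu\|_{\sqrt c}^*\le\|T-\mu\|_1^*=O(1)$, by \eqref{eq:scale}. For a reduced form $f$, Lemmas~\ref{lem:mean}, \ref{lem:A} and~\ref{lem:B} now give
\[
\langle u,f\rangle=\langle\mu,f\rangle-f[A]-f[B;L\one]+O(1)=O(c^{5/4}).
\]
By \eqref{eq:test} and \eqref{eq:scale},
\[
\|u\|_H^*\le(\sqrt c/H)^{2k}\,\|u\|_{\sqrt c}^*=O(c^{2k\gamma+5/4})=O(c^{1.35}).
\]
On the other hand, $\nu H^2\ge c^{1.42-2\gamma}\ge c^{1.37}$. So for large $c$, Lemma~\ref{lem:absorb} provides a word $A'$ with the same content as $A$ and with $N(A')=N(A)+u$. Then $N(A'B)=N(AB)+u=T$. Any linear order whose word is $A'B$ has the required property.
\end{proof}

\section{Two classes}\label{sec:small}

For small $k$, suitable orders can be found by hand. Let $d=2$ and $K=S_2$. Then \eqref{eq:crit} becomes
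\begin{equation}\label{eq:two}
N_{(p,q),1}+N_{(q,p),2}=\frac{2p}{p+q}\binom cp\binom cq\qquad(p\ge1,\ q\ge0,\ p+q\le k).
\end{equation}
The row sums show that \eqref{eq:two} always holds if $q=0$ or $p=q$, and that for $p,q\ge1$ it holds for $(p,q)$ if and only if it holds for $(q,p)$. So for $k\le4$ only the pairs $(1,2)$ and $(1,3)$ need attention. When $p=1$, the left hand side is the sum of $\binom{z}{q}$ over all letters of the word, where $z$ is the number of earlier letters different from the given one.

\begin{example}
Let $c=3$, and take the word $112221$. The values of $z$ are $0,0,2,2,2,3$. For $(p,q)=(1,2)$, both sides of \eqref{eq:two} equal $6$. Hence $S_3\wr S_2$ is $3$-min-wise independent with respect to this order. No order makes it $4$-min-wise independent, since for $(p,q)=(1,3)$ the right hand side is $3/2$.
\end{example}

\begin{example}
Let $c=4$, and take the word $11222211$. The values of $z$ are $0,0,2,2,2,2,4,4$. Both sides of \eqref{eq:two} equal $16$ for $(p,q)=(1,2)$, and both equal $8$ for $(p,q)=(1,3)$. Hence $S_4\wr S_2$ is $4$-min-wise independent on $8$ points, when one class consists of the middle four points. No order makes it $5$-min-wise independent, since for $(p,q)=(1,4)$ the right hand side is $8/5$.
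\end{example}

\end{document}
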